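\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
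\newcommand{\new}{\mathrm{new}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frob}{Frob}

\title[Tame kernels and compact arithmetic 3-orbifolds]{Finding tame kernels in the homology of compact arithmetic 3-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calegari and Venkatesh found that the tame kernel $K_2(\cO_F)$ of an imaginary quadratic field contributes Eisenstein classes to the first homology of congruence subgroups of Bianchi groups. We show that this also happens for compact arithmetic hyperbolic $3$-orbifolds, over any field with one complex place, at a set of prime levels of density one. We deduce this from a surjectivity theorem for the map from the second homology of a quaternionic $S$-arithmetic group to $K_2$, which holds over every number field. The homology classes come from tori, and they are detected by Frobenius elements in Heisenberg extensions. The proof needs neither unipotent elements nor the congruence subgroup property.
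\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a number field with ring of integers $\cO$. The tame kernel $K_2(\cO)$ is a finite abelian group \cite{Garland} whose order is tied to the behavior of the zeta function of $F$ at $-1$. When $F$ is totally real, $\zeta_F(-1)$ is a factor in Eichler's mass formula. Primes dividing the mass give congruences between cuspforms and Eisenstein series \cite{Martin}, extending those found by Mazur over $\Q$ \cite{Mazur}. When $F$ has a complex place, $\zeta_F(-1)$ vanishes and there are no definite quaternion algebras. One is led to ask whether the prime divisors of $|K_2(\cO)|$ are still Eisenstein primes.

Calegari and Venkatesh discovered that, for imaginary quadratic $F$, they are, provided that torsion classes are allowed \cite[Chapter 4]{CV}. They related the first homology of $\Gamma_0(\q)\subset\PGL_2(\cO)$ to the second homology of $\PGL_2(\cO[1/\q])$, and the latter to $K_2$. The corresponding question for division algebras, which give the compact quotients of hyperbolic $3$-space, was left open. Indeed, in \cite[Chapter 1]{CV} the link with $K$-theory is counted among the phenomena special to the split group, and a better understanding of it is proposed as a problem.

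In this paper we construct these classes for division algebras. Our result covers all quaternion division algebras that give hyperbolic $3$-orbifolds and all Eichler levels. It holds for a set of auxiliary primes $\q$ of density one; we do not prove it for every $\q$.

\subsection{Compact arithmetic $3$-orbifolds}
Let $D$ be a quaternion algebra over $F$ that is split at some archimedean place, and let $\fd$ be the product of its finite ramified primes. Let $R\subset D$ be an Eichler order of level $\n$, and let $\Gamma=R^1$ be its group of elements of reduced norm one. Fix an odd prime $p$. For a prime $\q\nmid p\fd\n$ with residue field $k_\q$, choose an Eichler order $R'$ that agrees with $R$ away from $\q$ and is adjacent to it in the tree at $\q$. Put $\Gamma'=(R')^1$ and $\Gamma_0(\q)=\Gamma\cap\Gamma'$.

We consider two submodules of $H_1(\Gamma_0(\q),\Z_p)$. The \emph{new} part is the kernel of the map to $H_1(\Gamma,\Z_p)\oplus H_1(\Gamma',\Z_p)$. The \emph{essential} part consists of the classes that vanish in every abelian congruence quotient of $p$-power order. Let $\m$ be the Eisenstein maximal ideal of the Hecke algebra, generated by $p$ and the elements $t-\deg(t)$.

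\begin{theorem}\label{thm:compact}
Suppose that $F$ has exactly one complex place and that $D$ is a division algebra ramified at every real place. Let $p\ge5$ be unramified in $F$. Then the following hold for all $\q$ in a set of primes of density one.
\begin{enumerate}
\item The module $H_1(\Gamma_0(\q),\Z_p)^{\ess}_\m$ is either infinite or of order divisible by $|K_2(\cO)\otimes\Z_p|$.
\item If $H_1(\Gamma,\Z_p)_\m$ and $H_1(\Gamma',\Z_p)_\m$ are finite, then there is a surjection
\[
H_1(\Gamma_0(\q),\Z_p)^{\new}_\m\onto K_2(\cO[1/\q])\otimes\Z_p .
\]
It is Hecke-equivariant when each operator acts on the target by its degree.
\end{enumerate}
\end{theorem}

\begin{remarks}\hfill
\begin{enumerate}
\item The group $K_2(\cO[1/\q])$ is an extension of $k_\q^\times$ by $K_2(\cO)$. The factor $|k_\q^\times|$ is already visible in a congruence quotient of $\Gamma_0(\q)$. Part (1) says that the factor $|K_2(\cO)|$ is an additional contribution.
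\item For example, the tame kernel of $F=\Q(\sqrt{-491})$ has order $13$ \cite{BG}. So, for every quaternion division algebra over this field and every $\n$, there is an essential Eisenstein class at $p=13$ for a set of $\q$ of density one.
\item One should not expect to dispense with the prime $\q$. Theorem $\mathrm{A}^\dagger$ of \cite{CV} compares the unit group of a maximal order in $D$ with its Jacquet--Langlands partner, and finds $|K_2(\cO)|$ as an excess on the split side.
\end{enumerate}
\end{remarks}

\subsection{The second homology of $S$-arithmetic groups}
Let $\Gamma[1/\q]$ be the norm-one group of $R\otimes_\cO\cO[1/\q]$. The action of $D$ on itself gives a map $\Gamma[1/\q]\to\SL_4(F)$, and hence a homomorphism $\kappa$ from $H_2(\Gamma[1/\q],\Z)$ to $K_2(\cO[1/\q])$. Following \cite{CV}, we pass from this second homology group to the new part of $H_1(\Gamma_0(\q),\Z_p)$ by a Mayer--Vietoris sequence. The work lies in showing that $\kappa$ has large image, and this requires no assumption on the signature of $F$.

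\begin{theorem}\label{thm:main}
Let $F$ be a number field and let $D$ be a quaternion algebra over $F$ that is split at some archimedean place. Let $p$ be an odd prime such that $\mu_p\not\subset F_v$ for all $v\mid p$. Then
\[
\kappa:H_2(\Gamma[1/\q],\Z_p)\to K_2(\cO[1/\q])\otimes\Z_p
\]
is surjective for all $\q$ in a set of primes of density one.
\end{theorem}

The hypothesis on $p$ holds for every odd prime that is unramified in $F$. For $\SL_2$, statements of this kind belong to the stability theory of $K_2$ (see \cite{vdK}), which works with elementary matrices. A division algebra has no such elements.

\subsection{Tori and triple symbols}
We use tori instead. Let $L\subset D$ be a quadratic extension of $F$ in which $\q$ splits. A unit $u$ and a $\q$-unit $\pi$ of $L$, both of norm one, commute and so define a $2$-cycle. Cycles of this shape are familiar from Darmon's work \cite{Darmon}. The image of this cycle under $\kappa$ is essentially the Steinberg symbol $\{u,\pi\}$.

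By theorems of Tate and Poitou, the characters of $K_2(\cO)/p$ correspond to certain unramified classes $c\in H^1(F,\F_p(-1))$. The value of $c$ on $\{u,\pi\}$ is a triple symbol of the type introduced by R\'edei \cite{Redei}; closely related computations appear in \cite{MS,Sharifi}. For fixed $L$, we express it in terms of Frobenius elements at $\q$ in a Heisenberg extension built from $c$ and $u$. This shows that $L$ detects $c$ for a proportion of primes that is at least $1/(4ph_L)$, where $h_L$ is the class number of $L$.

This proportion is small, and we have no control over the $p$-part of $h_L$. However, the same bound holds after conditioning on the behavior of $\q$ in the extensions attached to other fields $L$. Since $\sum_L1/h_L$ diverges, the primes missed by every $L$ have density zero.

\subsection{The remaining primes}
We expect Theorem \ref{thm:main} to hold for every $\q\nmid p\fd\n$. As evidence, we show in Proposition \ref{prop:csp} that, for $p$ unramified in $F$, a failure at a prime $\q$ with $N\q\not\equiv1\pmod p$ would make $\Gamma[1/\q]$ a counterexample to the congruence subgroup property predicted by Serre \cite{Serre}.

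\subsection{Structure of paper}
Section \ref{sec:K2} collects the facts about $K_2$ and Galois cohomology that we need. In Section \ref{sec:tori} we construct the tori and compute their images in $K_2$. The triple symbol is evaluated in Section \ref{sec:pairing}, and Section \ref{sec:counting} contains the density argument that proves Theorem \ref{thm:main}. We deduce Theorem \ref{thm:compact} in Section \ref{sec:eisenstein}. Section \ref{sec:csp} treats the relation with the congruence subgroup property.

\section{The tame kernel and Galois cohomology}\label{sec:K2}
In this section we fix notation and recall the descriptions of $K_2$ and of its dual.

\subsection{Notation}
Throughout, $F$, $D$ and $p$ are as in Theorem \ref{thm:main}. In particular $\mu_p\not\subset F$.
\begin{itemize}
\item Let $v_0$ be an archimedean place at which $D$ splits, and let $\bG$ be the norm-one group of $D$.
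\item Let $S$ be the set of places of $F$ above $p$ and $\infty$. When a prime $\q\nmid p\fd\n$ is given, let $T=S\cup\{\q\}$. We use the same letters for the places above these in an extension of $F$.
\item For a finite extension $k$ of $F$, let $G_k$ be its absolute Galois group, $G_{k,T}$ the largest quotient unramified outside $T$, and $\cO_{k,T}$ the ring of $T$-integers.
\item Let $\omega:G_F\to\F_p^\times$ be the cyclotomic character. Let $M=\mu_p^{\otimes2}$ and $M'=\Hom(M,\mu_p)$. After choosing a root of unity, we regard $\mu_p$, $M$ and $M'$ as $\F_p$ with the actions $\omega$, $\omega^2$ and $\omega^{-1}$.
\item For $x\in k^\times$, we also write $x:G_k\to\mu_p$ for the Kummer cocycle attached to a chosen $p$th root of $x$.
\end{itemize}
We regard the local invariant maps on $H^2(k_w,\mu_p)$ as taking values in $\F_p$. Their common sign is chosen so that $\inv_w(\phi\cup x)=\ord_w(x)\phi(\Frob_w)$ for an unramified character $\phi$ with values in $\F_p$. Since $p$ is odd, archimedean places contribute nothing to the sums below. Density means natural density.

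\subsection{The tame kernel}
We have $K_2(k)=H_2(\SL(k),\Z)$, and conjugation by $\GL(k)$ acts trivially on this group. The group $K_2(\cO_{k,T})$ is the subgroup of $K_2(k)$ on which the tame symbols at the primes outside $T$ vanish, and the same holds for any other ring of $S$-integers. There is an exact sequence
\begin{equation}\label{eq:loc}
0\to K_2(\cO)\to K_2(\cO[1/\q])\to k_\q^\times\to0 .
\end{equation}
See \cite[Chapters III and V]{Weibel} for these facts. The multiplicative group of a residue field above $p$ has order prime to $p$, so $K_2(\cO[1/\q])\otimes\Z_p=K_2(\cO_{F,T})\otimes\Z_p$.

\begin{theorem}[Tate, Soul\'e \cite{Tate,Soule}]\label{thm:tate}
There is an isomorphism $K_2(\cO_{k,T})/p\cong H^2(G_{k,T},M)$ that is compatible with extension of $k$ and sends the symbol $\{x,y\}$ of two $T$-units to $x\cup y$.
\end{theorem}

\subsection{Duality}
Let $\Sha^i_T(k,-)$ be the subgroup of $H^i(G_{k,T},-)$ of classes that are trivial at every place of $T$. Let $c$ and $a$ be cocycles representing classes in $\Sha^1_T(k,M')$ and $\Sha^2_T(k,M)$. Since $G_{k,T}$ has $p$-cohomological dimension at most $2$, there is a $2$-cochain $\epsilon$ of $G_{k,T}$ with values in $\mu_p$ such that $d\epsilon=c\cup a$. For $w\in T$, choose $\gamma_w\in M'$ such that $c=d\gamma_w$ on a decomposition group at $w$. Set
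\begin{equation}\label{eq:PT}
\langle c,a\rangle_k=\sum_{w\in T}\inv_w(\gamma_w\cup a-\epsilon).
\end{equation}

\begin{theorem}[Poitou--Tate {\cite[Section I.4]{Milne}}]\label{thm:PT}
The sum \eqref{eq:PT} is independent of all choices and defines a perfect pairing of finite groups
\[
\Sha^1_T(k,M')\times\Sha^2_T(k,M)\to\F_p .
\]
\end{theorem}

Restriction multiplies a local invariant by the local degree. Hence, for a quadratic extension $L/F$,
\begin{equation}\label{eq:res}
\langle\res c,\res a\rangle_L=2\langle c,a\rangle_F .
\end{equation}
By local duality, $H^2(F_v,M)$ has order $p$ if $v$ is finite and $\mu_p\subset F_v$, and is zero otherwise. The hypothesis on $p$ therefore gives an exact sequence
\begin{equation}\label{eq:sha}
0\to\Sha^2_T(F,M)\to H^2(G_{F,T},M)\to H^2(F_\q,M),
\end{equation}
whose last term is nonzero only if $N\q\equiv1\pmod p$.

Let $C=\Sha^1_S(F,M')$. This finite group does not depend on $\q$, and $\Sha^1_T(F,M')$ is the subgroup of classes in $C$ that are trivial at $\q$. We fix a cocycle on $G_{F,S}$ representing each element of $C$, taking the zero cocycle for the zero class.

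\section{Homology classes from tori}\label{sec:tori}
In this section we define $\kappa$, evaluate it on tori, and produce a large supply of tori in $\Gamma$.

\subsection{The map to $K_2$}
Left multiplication on $D$ gives an embedding $\bG(F)\to\SL_4(F)$, and hence a homomorphism
\[
\kappa:H_2(\bG(F),\Z)\to K_2(F).
\]
It does not depend on a basis of $D$ and is invariant under conjugation by $D^\times$. We also write $\kappa$ for its composition with the map from the homology of a subgroup. For each prime $v\ne\q$, the group $\Gamma[1/\q]$ preserves a free lattice in $D$ over the local ring $\cO_{(v)}$. So $\kappa$ on $H_2(\Gamma[1/\q],\Z)$ factors through $K_2(\cO_{(v)})$, on which the tame symbol at $v$ vanishes. Thus its image lies in $K_2(\cO[1/\q])$. Using Theorem \ref{thm:tate}, let
\[
I_\q\subset H^2(G_{F,T},M)
\]
be the reduction of this image modulo $p$. By Nakayama's lemma, the conclusion of Theorem \ref{thm:main} holds for $\q$ if and only if $I_\q=H^2(G_{F,T},M)$.

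\begin{lemma}\label{lem:torus}
Let $L/F$ be a quadratic extension with an $\cO$-algebra embedding $\cO_L\subset R$. Let $u,\pi\in\cO_L[1/\q]^\times$ have norm one. Then there is an element $a\in I_\q$ whose restriction to $H^2(G_{L,T},M)$ is $u\cup\pi$.
\end{lemma}
\begin{proof}
The pair $(u,\pi)$ defines a homomorphism $\Z^2\to\Gamma[1/\q]$. Let $u\wedge\pi$ be the image of a generator of $H_2(\Z^2,\Z)$. Up to sign, $\kappa(u\wedge\pi)$ is the commutator of lifts of $u$ and $\pi$ to the Steinberg group. In a suitable basis of $D\otimes_FL$, these elements act by $\diag(u,u,u^{-1},u^{-1})$ and $\diag(\pi,\pi,\pi^{-1},\pi^{-1})$. For two diagonal matrices of determinant one, the commutator of lifts is the sum of the symbols of corresponding entries \cite[Section 8]{Milnor}. So the image of $\kappa(u\wedge\pi)$ in $K_2(\cO_{L,T})\subset K_2(L)$ is $\pm4\{u,\pi\}$. The lemma follows from Theorem \ref{thm:tate}, since $p$ is odd.
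\end{proof}

\subsection{A sequence of quadratic extensions}

\begin{lemma}\label{lem:fields}
There is a sequence $L_1,L_2,\dots$ of quadratic extensions of $F$ such that
\begin{enumerate}
\item the ring $\cO_{L_i}$ embeds in $R$ as an $\cO$-algebra;
\item the place $v_0$ splits in $L_i$;
\item some prime not above $p$ ramifies in $L_i$ and in no $L_j$ with $j\neq i$;
\item the sum $\sum_i1/h_{L_i}$ diverges.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a nonzero $d\in\cO$ that is a nonsquare at every place where $D$ ramifies, and a square at $v_0$ and at the primes dividing $\n$. Consider the prime ideals $\fl\nmid 2pd\fd\n$ having a totally positive generator $\lambda$ that is a square at each prime dividing $2pd\fd\n$. These include all primes in the trivial class of some ray class group, so $\sum1/N\fl$ diverges. Let the $L_i$ be the fields $L=F(\sqrt{d\lambda})$, one for each such $\fl$.

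Properties (2) and (3) are clear, the prime in (3) being $\fl$. The absolute discriminant of $L$ is $O(N\fl)$. By Minkowski's bound, the class number of a field of fixed degree and discriminant $\Delta$ is $O(|\Delta|^{1/2+\varepsilon})$. So $h_L=O(N\fl)$, which gives (4).

It remains to prove (1). No ramified place of $D$ splits in $L$, so we may embed $L$ in $D$. The ring $\cO_L\otimes\cO_v$ embeds in $R_v$ at every finite place $v$:
\begin{itemize}
\item if $v\mid\fd$, then $R_v$ contains all integral elements of $D_v$;
\item if $v\mid\n$, then $\cO_L\otimes\cO_v\cong\cO_v\times\cO_v$ embeds as the diagonal matrices;
\item otherwise, $R_v$ is isomorphic to the ring of $\cO_v$-linear endomorphisms of $\cO_L\otimes\cO_v$.
\end{itemize}
Write a hat for finite adelic completion. By the Skolem--Noether theorem, there is $g\in\widehat D^\times$ with $\cO_L\subset g\widehat Rg^{-1}$. This inclusion is preserved if $g$ is multiplied on the left by an element of $\widehat L^\times$.

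Since $D$ splits at $v_0$, strong approximation shows that the reduced norm identifies $D^\times\backslash\widehat D^\times/\widehat R^\times$ with the ray class group of $F$ whose modulus is the product of the real ramified places of $D$ \cite[Chapter 28]{Voight}. The field $L$ is ramified at $\fl$, so it is not contained in the corresponding class field. Hence the norm maps $\widehat L^\times$ onto this ray class group. We may therefore assume that $g\in\delta\widehat R^\times$ with $\delta\in D^\times$, and then $\delta^{-1}\cO_L\delta\subset R$.
\end{proof}

\section{Computation of the pairing}\label{sec:pairing}
In this section we fix $c\in C$ and one of the fields $L$ of Lemma \ref{lem:fields}, and we compute $\langle c,u\cup\pi\rangle_L$ as $\q$ varies.

Write $x\mapsto\bar x$ for the nontrivial automorphism of $L/F$, and fix $\iota\in G_F\smallsetminus G_L$. For $\sigma\in G_L$, put $\sigma'=\iota\sigma\iota^{-1}$. Since $L/F$ is ramified at a prime not above $p$, the character $\omega$ is nontrivial on $G_L$.

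Because $v_0$ splits, the finitely generated group of norm-one units of $L$ is infinite. Fix an element $u$ of this group that is not a $p$th power in it. Then $u$ is not a $p$th power in $L$, since the norm of a $p$th root of $u$ would lie in $\mu_p(F)=1$. The cocycles $c$ and $u$ are homomorphisms on $G_{L(\mu_p)}$. As $\bar u=u^{-1}$, for $g\in G_{L(\mu_p)}$ and $\tau\in G_F\smallsetminus G_L$ we have
\begin{equation}\label{eq:conj}
c(\tau g\tau^{-1})=\omega(\tau)^{-1}c(g),\qquad u(\tau g\tau^{-1})=-\omega(\tau)u(g).
\end{equation}

\subsection{A Heisenberg extension}

\begin{lemma}\label{lem:beta}
There is a continuous cochain $\beta:G_L\to\F_p$ with $d\beta=c\cup u$.
\end{lemma}
\begin{proof}
The class $c\cup u\in H^2(L,\F_p)$ vanishes at the places above $p$, because $c$ does. It vanishes at the other finite places, because both factors are unramified there. Restriction to $L(\mu_p)$ is injective, and $H^2(L(\mu_p),\F_p)$ is the $p$-torsion of the Brauer group, which satisfies the local-global principle.
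\end{proof}

Fix such a $\beta$, with $\beta=0$ if $c=0$. Explicitly,
\[
\beta(\sigma\tau)=\beta(\sigma)+\beta(\tau)-\omega(\sigma)c(\sigma)u(\tau),
\]
which says that
\[
\rho=\begin{pmatrix}1&\omega c&-\beta\\0&\omega&u\\0&0&1\end{pmatrix}:G_L\to\GL_3(\F_p)
\]
is a homomorphism. Let $\Sigma$ be the set of finite places of $L$ that lie above $p$ or at which $\rho$ ramifies. For each $w\in\Sigma$, fix a cochain $\beta_w$ on a decomposition group at $w$ with $d\beta_w=c\cup u$, as follows.
\begin{itemize}
\item If $w\mid p$, write $c=d\gamma_w$ locally and take $\beta_w=\gamma_w\cup u$.
\item If $w\nmid p$, take $\beta_w$ to be inflated from the unramified quotient. This is possible because $c$ and $u$ are inflated from that quotient, which has cohomological dimension one.
\end{itemize}
Then $\beta_w-\beta$ is a character of the decomposition group. Define a homomorphism
\[
\psi:L^\times\to\F_p,\qquad\psi(x)=\sum_{w\in\Sigma}\inv_w\bigl((\beta_w-\beta)\cup x\bigr).
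\]
Fix an ideal $\ff=\bar\ff$ of $\cO_L$, divisible by the primes in $\Sigma$, such that $\psi(x)=0$ whenever $x\equiv1\pmod\ff$.

\subsection{The triple symbol}
Let $\Omega\subset G_L$ be the set of $\sigma$ such that either $\omega(\sigma)\ne1$, or $\omega(\sigma)=1$ and $c(\sigma)=u(\sigma)=0$. By \eqref{eq:conj}, it is stable under $\sigma\mapsto\sigma'$. A Frobenius element at a prime not above $p$ lies in $\Omega$ exactly when the classes of $c$ and $u$ are both trivial at that prime. For $\sigma\in\Omega$, define
\[
b(\sigma)=\begin{cases}\dfrac{c(\sigma)u(\sigma)}{\omega(\sigma)^{-1}-1}-\beta(\sigma)&\text{if }\omega(\sigma)\ne1,\\[2mm]-\beta(\sigma)&\text{if }\omega(\sigma)=1.\end{cases}
\]

\begin{proposition}\label{prop:symbol}
Let $\q$ be prime to $p\fd\n\ff$ and split in $L$ as $\fQ\bar\fQ$. Suppose that $\sigma\in\Omega$ is a Frobenius element at $\fQ$. Let $\pi\in L^\times$ have norm one and generate $(\fQ/\bar\fQ)^m$, and let $a\in I_\q$ be as in Lemma \ref{lem:torus}. Then $c\in\Sha^1_T(F,M')$, $a\in\Sha^2_T(F,M)$, and
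\[
2\langle c,a\rangle_F=m\bigl(b(\sigma)-b(\sigma')\bigr)+\psi(\pi).
\]
\end{proposition}
\begin{proof}
The classes $c$ and $u$ are trivial over $L_\fQ=F_\q$. This gives the assertion about $c$ and, by \eqref{eq:sha}, the assertion about $a$. By \eqref{eq:res}, it remains to compute $\langle c,u\cup\pi\rangle_L$.

Choose a cochain $\epsilon$ of $G_{L,T}$ with $d\epsilon=c\cup u\cup\pi$. Then $\epsilon-\beta\cup\pi$ is a $2$-cocycle of $G_L$ with values in $\mu_p$, so its local invariants add up to zero. Adding this sum to \eqref{eq:PT} gives
\[
\langle c,u\cup\pi\rangle_L=\sum_{w\in T}\inv_w\bigl((\gamma_w\cup u-\beta)\cup\pi\bigr)+\sum_{w\notin T}\inv_w(\epsilon-\beta\cup\pi).
\]
For $w\mid p$, we use the elements $\gamma_w$ fixed above.

Let $w\notin T$, so that $\epsilon$ and $\pi$ are unramified at $w$. If $w\notin\Sigma$, then $\epsilon-\beta\cup\pi$ is inflated from the unramified quotient and has invariant zero. If $w\in\Sigma$, then the same is true of $\epsilon-\beta_w\cup\pi$, so the term at $w$ is $\inv_w((\beta_w-\beta)\cup\pi)$. Thus the places other than $\fQ$ and $\bar\fQ$ contribute $\psi(\pi)$ in total.

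At $\fQ$, use the decomposition group for which $\sigma$ is a Frobenius element. The character $\gamma_\fQ\cup u-\beta$ is unramified, and its value at $\sigma$ is $\gamma_\fQ u(\sigma)-\beta(\sigma)$. If $\omega(\sigma)\neq1$, this is $b(\sigma)$ because $c(\sigma)=(\omega(\sigma)^{-1}-1)\gamma_\fQ$. If $\omega(\sigma)=1$, it is $b(\sigma)$ because $u(\sigma)=0$. So $\fQ$ contributes $mb(\sigma)$. In the same way, $\bar\fQ$ contributes $-mb(\sigma')$.
\end{proof}

\subsection{Dependence on the ideal class}\label{subsec:class}
We next check that the term $\psi(\pi)$ is controlled by an abelian $p$-extension of $L$. Let $A=\Cl_\ff(L)\otimes\Z_p$ be the $p$-part of the ray class group of modulus $\ff$, and let $h$ be the prime-to-$p$ part of $|\Cl_\ff(L)|$. Let $A^-$ be the largest quotient of $\Cl(L)\otimes\Z_p$ on which $\Gal(L/F)$ acts by $-1$. Class field theory gives surjections $G_L\onto A\onto A^-$.

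Suppose that $\sigma\in G_L$ has trivial image in $A^-$. Choose an ideal $\fa$ prime to $\ff$ with the same image in $A$ as $\sigma$. Then $(\fa/\bar\fa)^h$ is principal, so the set
\[
V(\sigma)=\{\psi(x/\bar x)\ :\ x\cO_L=(\fa/\bar\fa)^h\}\subset\F_p
\]
is nonempty.

\begin{lemma}\label{lem:V}
The set $V(\sigma)$ depends only on the image of $\sigma$ in $A$.
\end{lemma}
\begin{proof}
If $\fa_1$ has the same image in $A$ as $\fa$, then $(\fa_1/\fa)^h$ has a generator $y\equiv1\pmod\ff$. Multiplication by $y/\bar y$ takes the generators of $(\fa/\bar\fa)^h$ bijectively to those of $(\fa_1/\bar\fa_1)^h$. It does not change $\psi(x/\bar x)$, since $\psi(y)=\psi(\bar y)=0$.
\end{proof}

\section{Counting primes}\label{sec:counting}
In this section we prove Theorem \ref{thm:main}. We split the surjectivity of $\kappa$ into one condition for each $c\in C$, and show that each condition fails only on a set of density zero.

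\subsection{Exceptional primes}
The nonzero elements of $C$ account for the left-hand term of \eqref{eq:sha}. We let $c=0$ account for the right-hand term. Put
\[
X_c=\begin{cases}\{\sigma\in G_F:\omega(\sigma)\ne1\text{ or }c(\sigma)=0\}&\text{if }c\ne0,\\ \{\sigma\in G_F:\omega(\sigma)=1\}&\text{if }c=0.\end{cases}
\]
Let $F_c$ be the extension of $F(\mu_p)$ cut out by $c$. It is Galois over $F$, and $X_c$ is a conjugation-stable union of cosets of $G_{F_c}$.

\begin{definition}
A prime $\q\nmid p\fd\n$ is \emph{$c$-exceptional} if $\Frob_\q\in X_c$ and
\begin{itemize}
\item for $c\ne0$, the class $c$ pairs to zero with $I_\q\cap\Sha^2_T(F,M)$;
\item for $c=0$, the group $I_\q$ maps to zero in $H^2(F_\q,M)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:reduce}
If $\q$ is not $c$-exceptional for any $c\in C$, then $I_\q=H^2(G_{F,T},M)$.
\end{lemma}
\begin{proof}
The nonzero elements of $\Sha^1_T(F,M')$ are the nonzero $c\in C$ with $\Frob_\q\in X_c$. None of them annihilates $I_\q\cap\Sha^2_T(F,M)$, so $I_\q$ contains $\Sha^2_T(F,M)$ by Theorem \ref{thm:PT}. If $H^2(F_\q,M)$ is nonzero, then it has order $p$ and $\Frob_\q\in X_0$, so $I_\q$ maps onto it. Now apply \eqref{eq:sha}.
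\end{proof}

\subsection{The contribution of one torus}
Fix $c$ and $L$, and keep the notation of Section \ref{sec:pairing}. Let $\cG_L$ be the set of $\sigma\in G_L$ that have trivial image in $A^-$ and satisfy the following condition:
\begin{itemize}
\item for $c\ne0$, we have $\sigma\in\Omega$ and $2h(b(\sigma)-b(\sigma'))+\nu\ne0$ for some $\nu\in V(\sigma)$;
\item for $c=0$, we have $\omega(\sigma)=1$ and $u(\sigma)\ne0$.
\end{itemize}
Let $N_L$ be the Galois closure over $F$ of the compositum of the field cut out by $\rho$ and the class field of $A$. It is a $p$-extension of $L(\mu_p)$. By Lemma \ref{lem:V}, the set $\cG_L$ is a union of cosets of $G_{N_L}$.

\begin{lemma}\label{lem:good}
Let $\q$ be prime to $p\fd\n\ff$ and unramified in $N_L$. If some Frobenius element at $\q$ lies in $\cG_L$, then $\q$ is not $c$-exceptional.
\end{lemma}
\begin{proof}
Let $\sigma$ be such an element. Then $\q$ splits in $L$, and $\sigma$ is a Frobenius element at a prime $\fQ$ above it. Let $x$ generate $(\fQ/\bar\fQ)^h$, and put $\pi=x/\bar x$. Then $\pi$ has norm one and generates $(\fQ/\bar\fQ)^{2h}$. Let $a\in I_\q$ be as in Lemma \ref{lem:torus}.

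If $c\ne0$, we may choose $x$ so that $\psi(\pi)$ is any given element of $V(\sigma)$. For a suitable choice, Proposition \ref{prop:symbol} gives $a\in\Sha^2_T(F,M)$ and $\langle c,a\rangle_F\ne0$.

If $c=0$, then $\mu_p\subset L_\fQ$, and $u$ defines a nontrivial unramified character at $\fQ$. Since $\ord_\fQ(\pi)=2h$ is prime to $p$, the class $u\cup\pi$ is nonzero at $\fQ$. So $a$ is nonzero at $\q$.
\end{proof}

The next lemma is the key point. It says that $\cG_L$ stays large after conditioning on a Galois extension that does not contain $L$. Let $\mu$ be the Haar probability measure on $G_F$.

\begin{lemma}\label{lem:measure}
Let $N/F$ be a finite Galois extension that contains $F_c$ and does not contain $L$. For every coset $Y$ of $G_N$ contained in $X_c$, we have
\[
\mu(Y\cap\cG_L)\ge\frac{\mu(Y)}{4ph_L}.
\]
\end{lemma}
\begin{proof}
Consider the homomorphism
\[
f:G_{L(\mu_p)}\to A^-\times\F_p
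\]
whose components are the Artin map and $u$. We claim that $f(G_{NL})=A^-\times\F_p$.

Each component of $f$ is onto, since $[L(\mu_p):L]$ is prime to $p$ and $u$ is not a $p$th power in $L$. The image of $f$ is stable under conjugation by $G_L$, which acts trivially on the first factor and by the nontrivial character $\omega$ on the second. So $f$ is onto. Now choose $\tau\in G_N\smallsetminus G_L$. Since $\omega(\tau)=1$, formula \eqref{eq:conj} shows that $\tau$ acts by $-1$ on both factors. For $g\in G_{L(\mu_p)}$, the commutator $g\tau g^{-1}\tau^{-1}$ therefore has image $2f(g)$. It lies in both $G_N$ and $G_L$, because these subgroups are normal. This proves the claim.

The set $Y\cap G_L$ is a coset of $G_{NL}$ and has measure $\mu(Y)/2$. Let $E$ be the set of $\sigma$ in this coset that have trivial image in $A^-$ and satisfy
\[
u(\sigma)=\begin{cases}0&\text{if }c\neq0,\\1&\text{if }c=0.\end{cases}
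\]
For $g\in G_{NL}$ we have $u(g\sigma)=u(g)+u(\sigma)$. So the claim gives
\[
\mu(E)=\frac{\mu(Y)}{2p|A^-|}\ge\frac{\mu(Y)}{2ph_L}.
\]
If $c=0$, then $E\subset\cG_L$ and we are done.

Suppose that $c\ne0$. Then $E\subset\Omega$, because $Y\subset X_c$. As $[L(\mu_p):F]$ is prime to $p$, there is $g_1\in G_{L(\mu_p)}$ with $c(g_1)\ne0$. By the claim, there is $g_2\in G_{NL}$ with $u(g_2)\ne0$. We have $c(g_2)=0$, since $F_c\subset N$. Put
\[
z=g_1g_2g_1^{-1}g_2^{-1}\in G_{NL},\qquad s=c(g_1)u(g_2)\ne0 .
\]
Multiplying matrices, and using \eqref{eq:conj} for $z'$, we find
\[
\rho(z)=\begin{pmatrix}1&0&s\\0&1&0\\0&0&1\end{pmatrix},\qquad
\rho(z')=\begin{pmatrix}1&0&-s\\0&1&0\\0&0&1\end{pmatrix}.
\]
Being a commutator in $G_L$, the element $z$ has trivial image in $A$. Hence $zE=E$, and for $\sigma\in E$ we have $V(z\sigma)=V(\sigma)$ and
\[
b(z\sigma)-b((z\sigma)')=b(\sigma)-b(\sigma')+2s .
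\]
Since $4hs\ne0$, at least one of $\sigma$ and $z\sigma$ lies in $\cG_L$. Therefore $\mu(E\cap\cG_L)\ge\mu(E)/2$.
\end{proof}

\subsection{Combining the tori}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $C$ is finite, Lemma \ref{lem:reduce} reduces us to showing that, for each $c\in C$, the $c$-exceptional primes have density zero. Let $L_1,L_2,\dots$ be as in Lemma \ref{lem:fields}, and for $i\geq 0$ put
\[
N_i=F_cN_{L_1}\cdots N_{L_i},\qquad B_i=X_c\smallsetminus(\cG_{L_1}\cup\dots\cup\cG_{L_i}).
\]
The set $B_{i-1}$ is a union of cosets of $G_{N_{i-1}}$. The field $N_{i-1}$ has odd degree over $F(\mu_p)L_1\cdots L_{i-1}$, and the latter does not contain $L_i$, by Lemma \ref{lem:fields}(3). So $N_{i-1}$ does not contain $L_i$. Applying Lemma \ref{lem:measure} to each coset in $B_{i-1}$ gives
\[
\mu(B_i)\le\Bigl(1-\frac1{4ph_{L_i}}\Bigr)\mu(B_{i-1}).
\]
By Lemma \ref{lem:fields}(4), it follows that $\mu(B_i)\to0$.

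Fix $i$. By Lemma \ref{lem:good}, for all but finitely many $c$-exceptional primes $\q$, every Frobenius element at $\q$ lies in $B_i$. The Chebotarev density theorem for $N_i/F$ then bounds the upper density of the $c$-exceptional primes by $\mu(B_i)$. Letting $i\to\infty$ finishes the proof.
\end{proof}

\section{Eisenstein classes in first homology}\label{sec:eisenstein}
In this section we introduce Hecke operators and deduce Theorem \ref{thm:compact} from Theorem \ref{thm:main}.

\subsection{Hecke operators and the Mayer--Vietoris sequence}
Let $U=\prod_vU_v\subset\bG(\A_f)$ be the norm-one group of $\widehat R$. Write $U=U^\q U_\q$, let $U'_\q$ be the norm-one group of $R'_\q$, and put $J_\q=U_\q\cap U'_\q$. The tree of $\bG(F_\q)\cong\SL_2(F_\q)$ gives an exact sequence
\[
0\to\Z_p[\bG(F_\q)/J_\q]\to\Z_p[\bG(F_\q)/U_\q]\oplus\Z_p[\bG(F_\q)/U'_\q]\to\Z_p\to0 .
\]
Tensor it with $P=\Z_p[\bG(\A_f^\q)/U^\q]$ and take the homology of $\bG(F)$. By strong approximation, $\bG(F)$ acts transitively on each coset space that appears. Shapiro's lemma then gives an exact sequence
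\begin{equation}\label{eq:MV}
H_2(\Gamma,\Z_p)\oplus H_2(\Gamma',\Z_p)\to H_2(\Gamma[1/\q],\Z_p)\to H_1(\Gamma_0(\q),\Z_p)^\new\to0 .
\end{equation}

Let $\T$ be the tensor product over $v\nmid p\fd\n\q$ of the spherical Hecke algebras of $\bG(F_v)$ with coefficients in $\Z_p$. It is commutative. It acts on $P$, commuting with $\bG(F)$, so \eqref{eq:MV} is a sequence of $\T$-modules. Let $\deg:\T\to\Z_p$ send a double coset to the number of single cosets in it, and let $\m=(p,\ker\deg)$.

\begin{lemma}\label{lem:hecke}
On $H_2(\Gamma[1/\q],\Z_p)$ we have $\kappa\circ t=\deg(t)\kappa$ for all $t\in\T$.
\end{lemma}
\begin{proof}
The map $H_2(\Gamma[1/\q],\Z_p)\to H_2(\bG(F),\Z_p)$ is induced by the augmentation $P\to\Z_p$. Composing the augmentation with $t$ multiplies it by $\deg(t)$.
\end{proof}

\subsection{Congruence homology}
From now until the end of this section, assume the hypotheses of Theorem \ref{thm:compact}. For a profinite group $W$, let $W^\ab_p$ be its largest abelian pro-$p$ quotient. The essential homology is the kernel of
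\begin{equation}\label{eq:cong}
H_1(\Gamma_0(\q),\Z_p)\to(U^\q)^\ab_p\times(J_\q)^\ab_p .
\end{equation}
Here $(J_\q)^\ab_p=k_\q^\times\otimes\Z_p$. Since $p\ge5$, we have $(U_v)^\ab_p=0$ for $v\nmid p\fd\n\q$. The remaining factors are finite, because $\bG$ is semisimple. So the target of \eqref{eq:cong} is finite. It involves only the places dividing $p\fd\n\q$, so the argument of Lemma \ref{lem:hecke}, with the augmentation taken at the other places, shows that \eqref{eq:cong} intertwines $t$ with $\deg(t)$. In particular the essential homology is a $\T$-submodule.

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Let $\q$ satisfy the conclusion of Theorem \ref{thm:main}. Since $p$ is unramified in $F$, we have $[F(\mu_p):F]=p-1>2$, so $D^\times$ has no element of order $p$. Let $\Lambda$ be any of $\Gamma$, $\Gamma'$ and $\Gamma_0(\q)$. It acts cocompactly on hyperbolic $3$-space, preserving orientation, with finite stabilizers of order prime to $p$. By Poincar\'e duality, $H_2(\Lambda,\Z_p)$ is isomorphic to $\Hom(H_1(\Lambda,\Z_p),\Z_p)$. This isomorphism exchanges each double coset with its inverse, which has the same degree. Hence
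\begin{equation}\label{eq:PD}
H_2(\Lambda,\Z_p)_\m=0\iff H_1(\Lambda,\Z_p)_\m\text{ is finite}.
\end{equation}

Suppose first that $H_1(\Gamma,\Z_p)_\m$ and $H_1(\Gamma',\Z_p)_\m$ are finite. Then \eqref{eq:MV} and \eqref{eq:PD} give an isomorphism
\[
H_2(\Gamma[1/\q],\Z_p)_\m\cong H_1(\Gamma_0(\q),\Z_p)^\new_\m .
\]
By Lemma \ref{lem:hecke}, the surjection $\kappa$ factors through the left-hand side. This proves (2).

Under the same assumption, \eqref{eq:loc} shows that $H_1(\Gamma_0(\q),\Z_p)^\new_\m$ is either infinite or of order at least
\[
|K_2(\cO)\otimes\Z_p|\cdot|k_\q^\times\otimes\Z_p|.
\]
The first component of \eqref{eq:cong} factors through $H_1(\Gamma,\Z_p)$, so it vanishes on new classes. The essential classes therefore have index at most $|k_\q^\times\otimes\Z_p|$ in this module. This proves (1) in this case.

Finally, suppose that $H_1(\Gamma,\Z_p)_\m$ or $H_1(\Gamma',\Z_p)_\m$ is infinite. Since $\Gamma_0(\q)$ has finite index in both groups, $H_1(\Gamma_0(\q),\Z_p)_\m$ is infinite. So is its essential part, because the target of \eqref{eq:cong} is finite.
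\end{proof}

\section{The congruence subgroup property and the remaining primes}\label{sec:csp}
In this section we show how the congruence subgroup property carries the conclusion of Theorem \ref{thm:main} from one prime to another. We return to the general setting of that theorem.

\begin{proposition}\label{prop:csp}
Let $p$ be odd and unramified in $F$, and let $\q\nmid p\fd\n$. Suppose that every subgroup of finite index in $\Gamma[1/\q]$ is a congruence subgroup. Then $\kappa(H_2(\Gamma[1/\q],\Z_p))$ contains $K_2(\cO)\otimes\Z_p$. In particular, if $N\q\not\equiv1\pmod p$, then the conclusion of Theorem \ref{thm:main} holds for $\q$.
\end{proposition}
\begin{proof}
The extension $F(\mu_p)/F$ is ramified above $p$, so it is not contained in the narrow Hilbert class field. Hence the primes $\fr$ that have a totally positive generator and satisfy $N\fr\not\equiv1\pmod p$ have positive density. By Theorem \ref{thm:main}, we may choose such a prime $\fr\nmid p\fd\n\q$ for which $\kappa(H_2(\Gamma[1/\fr],\Z_p))$ contains $K_2(\cO)\otimes\Z_p$. The same is then true of $\kappa(H_2(\Gamma[1/\q\fr],\Z_p))$.

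The tree at $\fr$ expresses $\Gamma[1/\q\fr]$ as an amalgam $\Lambda*_{\Lambda_0}\Lambda'$, where $\Lambda=\Gamma[1/\q]$ and $\Lambda'$ comes from an order adjacent to $R$ at $\fr$. Since $\fr$ has a totally positive generator, the description of $D^\times\backslash\widehat D^\times/\widehat R^\times$ in the proof of Lemma \ref{lem:fields} shows that the two orders are conjugate under $D^\times$. So $\kappa$ has the same image on $H_2(\Lambda,\Z_p)$ as on $H_2(\Lambda',\Z_p)$.

The group $\Lambda_0$ is finitely generated, and by hypothesis its profinite completion is $U^{\q\fr}\times J_\fr$. Since $(J_\fr)^\ab_p=k_\fr^\times\otimes\Z_p=0$, we get $H_1(\Lambda_0,\Z_p)=(U^{\q\fr})^\ab_p$. It follows that $H_1(\Lambda_0,\Z_p)\to H_1(\Lambda,\Z_p)$ is injective. By the Mayer--Vietoris sequence, the map
\[
H_2(\Lambda,\Z_p)\oplus H_2(\Lambda',\Z_p)\to H_2(\Gamma[1/\q\fr],\Z_p)
\]
is surjective, which proves the first assertion. The second follows from \eqref{eq:loc}.
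\end{proof}

For $D=M_2(F)$, the hypothesis of Proposition \ref{prop:csp} is a theorem of Serre \cite{Serre}.

\end{document}
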